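\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bA}{{\mathbf A}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fd}{{\mathfrak d}}
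\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\Zone}{\widehat{\mathbf Z}(1)}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\rec}{rec}

\begin{document}
\title[Distribution of rings of integers]{On the distribution of rings of integers as Galois modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field and $G$ a finite nilpotent group of exponent $m$. We prove that the tame $G$-extensions of $K$ disjoint from $K(\mu_m)$, counted by the product of their ramified primes, are equidistributed amongst the realisable classes. For abelian $G$ we find the limiting distribution for every weight. We deduce that, for such $G$, equidistribution by discriminant holds over all $K$ if and only if $G$ is elementary abelian.
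\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field with absolute Galois group $\Omega$, and let $G$ be a non-trivial finite group of exponent $m$. A continuous homomorphism $h:\Omega\to G$ defines a Galois $G$-algebra $K_h/K$, which is a field precisely when $h$ is surjective. If $h$ is tame, then the ring of integers $O_h$ of $K_h$ is locally free over $O_KG$ by Noether's theorem, and so has a class $(O_h)\in\Cl(O_KG)$. The classes obtained in this way are called \textit{realisable}, and they form a set $\cR=\cR(O_KG)$. McCulloh \cite{Mc} proved that $\cR$ is a group when $G$ is abelian. Agboola and McCulloh \cite{AM} proved the same when $|G|$ is prime both to the class number of $K$ and to the number of roots of unity in $K$.

We are concerned with how often each class occurs. The following question was raised for abelian $G$ by Agboola \cite{A}.

\begin{question}\label{Q}
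When the tame $G$-extensions of $K$ are counted by discriminant, is the limiting proportion with $(O_h)=c$ the same for all $c\in\cR$?
\end{question}

Write $\cD(h)$ for the norm of the product of the primes that ramify in $K_h/K$. The two known results are as follows.

\begin{Thm}[Foster \cite{Fo}, Agboola \cite{A}]\label{T:old}
If $G$ is elementary abelian, then Question \ref{Q} has an affirmative answer. If $G$ is abelian, then the tame $G$-extensions unramified at $|G|$ are equidistributed in $\cR$ when counted by $\cD$.
\end{Thm}

Agboola expected the answer to Question \ref{Q} to be negative in general, and left this open. For related work on the coarser Steinitz class, see Lynch \cite{Ly} and the results of Bekyel described there. We know of no earlier equidistribution theorem in $\Cl(O_KG)$ for a non-abelian group.

Our first aim is to extend Theorem \ref{T:old} to all nilpotent groups. Fix a non-zero ideal $\cM$ of $O_K$; the choice $\cM=O_K$ is allowed. Let $b$ be the number of orbits of the cyclotomic action of $\Omega$ on the non-trivial conjugacy classes of $G$.

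\begin{Thm}\label{T:nil}
Let $G$ be nilpotent and let $K$ be any number field. Then $\cR$ is a subgroup of $\Cl(O_KG)$. There is a constant $C_0>0$, depending only on $K$, $G$ and $\cM$, such that for every $c\in\cR$ the number of tame surjections $h:\Omega\to G$, unramified at $\cM$, with
\[
K_h\cap K(\mu_m)=K,\qquad (O_h)=c,\qquad \cD(h)\le X
\]
is equal to $C_0X(\log X)^{b-1}+O(X(\log X)^{b-3/2})$.
\end{Thm}

The condition $K_h\cap K(\mu_m)=K$ cannot be omitted: without it, equidistribution fails for a group of order $32$ (Example \ref{E:32}). It is automatic if $\mu_m\subset K$, if $K=\bQ$ and $G$ has prime power order, or if $m$ is prime. When $m$ is prime the norm of the relative discriminant is a fixed power of $\cD(h)$. So Foster's theorem holds for field extensions with any Galois group of prime exponent.

Our second aim is to settle Question \ref{Q} for abelian groups. As in \cite{A}, we count by a function $D_\cW(h)$ in which each ramified prime appears to a power prescribed by a \textit{weight} $\cW$ on the ramification types (Definition \ref{D:weight}). The discriminant and $\cD$ are special cases. Let $\alpha$ be the least value of $\cW$, and let $b_\cW$ be the number of $\Omega$-orbits of types at which it is attained. Write $N_\cW(c,X;\cM)$ for the number of tame $h$, unramified at $\cM$, with $(O_h)=c$ and $D_\cW(h)\le X$. Let $\cR_\cW$ be the set of classes of those tame $h$ all of whose ramified primes have weight $\alpha$.

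\begin{Thm}\label{T:ab}
Let $G$ be abelian and let $\cW$ be any weight.

(a) There is $\delta>0$, and for each $c\in\cR$ a polynomial $P_c$ of degree exactly $b_\cW-1$, such that
\[
N_\cW(c,X;\cM)=X^{1/\alpha}P_c(\log X)+O(X^{1/\alpha-\delta}).
\]
The same holds, with other polynomials, if only fields are counted.

(b) The set $\cR_\cW$ is a subgroup of $\cR$. The limiting proportion $Z_\cW(c;\cM)$ of algebras with class $c$ is given by \eqref{E:law} below, and depends only on $c\cR_\cW$. It is independent of $c$ for every $\cM$ if and only if $\cR_\cW=\cR$.
\end{Thm}

\begin{Thm}\label{T:converse}
Let $G$ be abelian, let $\cM=O_K$, and suppose that the weight of a ramified prime depends only on its inertia group. If $\cW$ is constant, then both algebras and fields are equidistributed in $\cR$, for every $K$. If not, then both fail to be equidistributed for a set of imaginary quadratic fields $K$ of density one.

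In particular, Question \ref{Q} has an affirmative answer for all $K$ if and only if $G$ is elementary abelian.
\end{Thm}

An explicit counterexample is given by $K=\bQ(\sqrt{-191})$ with $G$ cyclic of order $4$ (Example \ref{E:191}).

Here are the main ideas. We first write the value of a character of $\Cl(O_KG)$ at $(O_h)$ as a sum of local terms. For abelian $G$ we can then use Poisson summation, following \cite{FLN} and \cite{AO}; the underlying field counts go back to \cite{Wr} and \cite{Wo}. The bias arises because the primes of non-minimal weight have a limiting distribution. A mechanism of this kind was used by Bartel and Lenstra \cite{BL} for class groups.

For nilpotent $G$ we apply Poisson summation at each step of a central series, replacing global homomorphisms by collections of local ones. This works for extensions in which every ramification type occurs at a large prime, and the surviving terms are indexed by Brauer classes. A separate argument shows that the other extensions are rare. Central series were used to count nilpotent extensions by Koymans and Pagano \cite{KP1}, \cite{KP2}, and the role of Brauer classes was predicted by Loughran and Santens \cite{LoS}. The pairing in Section \ref{S:count} is of the kind used in arithmetic Chern--Simons theory \cite{Ki}. The cube argument in Section \ref{S:upper} borrows from \cite{GT} and \cite{Sm}. No count of non-abelian extensions is assumed.

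The paper is arranged as follows. Section \ref{S:res} contains the product formula. Theorems \ref{T:ab} and \ref{T:converse} are proved in Sections \ref{S:euler} and \ref{S:fail}. Section \ref{S:cheb} gives a form of Chebotarev's theorem, which is used for the upper bound of Section \ref{S:upper} and the induction of Section \ref{S:count}. Theorem \ref{T:nil} is proved in Section \ref{S:equi}, and Section \ref{S:further} discusses its limits.
\medskip

\noindent{\bf Notation and conventions.}
For each place $v$ we fix a decomposition group $\Omega_v\subset\Omega$, and write $h_v=h|\Omega_v$. For finite $v$, $q_v$ is the norm of $v$; for infinite $v$ we put $O_v=K_v$. An ideal $\fa$ has norm $\|\fa\|$ and $\#\fa$ prime factors. We put $\be(x)=e^{2\pi ix}$.
\smallskip

We count homomorphisms $h$. Each isomorphism class of $G$-Galois fields accounts for $[G:Z(G)]$ of them, so proportions are unaffected.
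\smallskip

We write $\bG=(K^c)^\times$, additively in formulae involving cochains. Cochains are continuous and normalised. We put $\Zone=\varprojlim\mu_n$ and identify $\bQ/\bZ$ with $\Hom(\Zone,\bG)$. A non-zero element $\pi$ of a local field, with a choice of compatible roots, has a Kummer cocycle $\kappa_\pi$ with values in $\Zone$. Reciprocity maps are normalised by $\inv(\kappa_\pi\cup\rho)=\rho(\rec\pi)$ for characters $\rho$. Standard facts from Galois cohomology may be found in \cite{NSW}.

\section{Resolvends and a product formula}\label{S:res}

\subsection{Ramification types}
A \textit{type} is an element $t$ of $G(-1):=\Hom(\Zone,G)$, and $|t|$ denotes the order of its image. The group $\Pi:=\Omega\times G$ acts on types by
\[
((\omega,g)t)(\zeta)=g\,t(\omega^{-1}\zeta)\,g^{-1},
\]
with $b$ non-trivial orbits. We write $E_t$ for the stabiliser of $t$ in a subgroup $E$ of $\Pi$, and $K(t)$ for the field fixed by the image of $\Pi_t$ in $\Omega$. For $u:\Omega_v\to G$ we put $\tilde u(\omega)=(\omega,u(\omega))$.

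Let $v$ be finite, with uniformiser $\pi=\pi_v$. The structure of tame inertia shows that the tame homomorphisms $\Omega_v\to G$ are precisely the
\begin{equation}\label{E:local}
h_v=t(\kappa_\pi)\,u,
\end{equation}
where $|t|$ is prime to $v$, $u$ is an unramified homomorphism, and $\tilde u(\Omega_v)\subset\Pi_t$. The pair $(t,u)$ is unique, and the \textit{type} $t$ of $h_v$ does not depend on $\pi$. For infinite $v$ we have \eqref{E:local} with $\pi=-1$, $u=1$ and $|t|\le2$. We write $u_g$ for the unramified homomorphism taking Frobenius to $g$.

\subsection{The product formula}
The factorisation of local resolvends used below is due to McCulloh (see \cite{Mc}, \cite{AM}).

\begin{proposition}\label{P:prod}
Let $\varphi:\Cl(O_KG)\to\bQ/\bZ$ be a homomorphism. There are $\bQ/\bZ$-valued functions $w_v$ on the tame homomorphisms $\Omega_v\to G$, and characters $\xi_t:\Omega_{K(t)}\to\bQ/\bZ$, viewed also as characters of $\Pi_t$, with the following properties. If $\varphi=0$, they may all be taken to be zero.

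(a) $\varphi((O_h))=\sum_vw_v(h_v)$ for every tame $h$.

(b) Each $w_v$ is invariant under conjugation, and $w_v(1)=0$. For finite $v$, the map $g\mapsto w_v(u_g)$ is a homomorphism, and it is zero for almost all $v$. For infinite $v$ and abelian $G$, $w_v$ is a homomorphism.

(c) $\xi_1=0$, and $\xi_{at}(aa'a^{-1})=\xi_t(a')$ for $a\in\Pi$, $a'\in\Pi_t$. In the notation of \eqref{E:local}, $w_v(h_v)=w_v(u)+\xi_t(\rec\pi)$.

(d) Let $|t|$ be prime to the finite place $v$, let $y$ be a unit of $K'=K_v(\mu_{|t|})$, and put $g=t(\kappa_y(\Frob_{K'}))$. Then $w_v(u_g)=\xi_t(\rec_{K'}y)$.
\end{proposition}

\begin{proof}
Let $T$ be the torus of units of the centre of $KG$, and let $\nrd$ be the reduced norm. By \cite[Chapter I]{Fr},
\[
\Cl(O_KG)=T(\bA_K)\big/T(K)\textstyle\prod_v\nrd((O_vG)^\times).
\]
Resolvends identify $K_h$ with $\{r\in K^cG:\omega r=r\,h(\omega)\text{ for all }\omega\}$, and $O_h$ with the set of those $r$ having integral coefficients. If $r$ generates $K_h$ over $KG$ and $r_v$ generates $O_{h_v}$ over $O_vG$, then $(O_h)$ is represented by $(\nrd(r_v)/\nrd(r))_v$.

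Put $\bar T=T/\nrd(G)$, and write $\overline{\nrd}$ for the reduced norm with values in $\bar T$. The map $T(\bA_K)/T(K)\to\bar T(\bA_K)/\bar T(K)$ is proper, with cokernel killed by $m$. Its kernel is the image of $\prod_v\nrd(G)$, because a locally trivial homomorphism $\Omega\to\nrd(G)$ is trivial. Hence $\varphi$ extends to a character $\tilde\varphi$ of $\bar T(\bA_K)/\bar T(K)$ of finite order. Define $w_v(h_v)=\tilde\varphi(\overline{\nrd}(r_v))$. This does not depend on $r_v$, and (a) holds because $\overline{\nrd}(r)\in\bar T(K)$.

Conjugating $h_v$ multiplies $r_v$ by an element of $G$. If $h_v$ is unramified, then $r_v\in(O'G)^\times$, where $O'$ is the ring of integers of an unramified extension of $K_v$. So $w_v(u_g)=0$ for almost all $v$. Taylor's fixed point theorem \cite{Ta} says that the Galois invariants of $\nrd((O'G)^\times)$ are $\nrd((O_vG)^\times)$, and this gives additivity in $g$. For infinite $v$ and abelian $G$, a product of generators is a generator for the product homomorphism. This proves (b).

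Let $n=|t|$, so that $t$ factors through $\mu_n$, and set
\[
e_j=\frac1n\sum_{\zeta\in\mu_n}\zeta^{-j}t(\zeta),\qquad r_t(\pi)=\sum_{j=0}^{n-1}\pi^{j/n}e_j.
\]
Replacing $\pi^{1/n}$ by $\zeta\pi^{1/n}$ multiplies $r_t(\pi)$ by $t(\zeta)$. Thus $\overline{\nrd}(r_t(\pi))=\theta_t(\pi)$ for a cocharacter $\theta_t$ of $\bar T$, and $\theta_{(\omega,g)t}=\omega\theta_t$. Let $\xi_t$ be the idele class character $\tilde\varphi\circ N_{K(t)/K}\circ\theta_t$ of $K(t)$.

In the situation of \eqref{E:local} we have $\omega e_j=u(\omega)^{-1}e_ju(\omega)$ for $\omega\in\Omega_v$. So if $r_u$ is a generator for $u$, then $r_ur_t(\pi)$ lies in $O_{h_v}$. For finite $v$ its determinant on $K_v^cG$ has valuation $|G|(n-1)/2n$, which is half that of the discriminant. It is therefore a generator, as it plainly is for infinite $v$. This gives (c). Finally, $\prod_{0\le i<[K':K_v]}\Frob_v^i(r_t(y))$ is a generator for the homomorphism $u_g$ in (d), and $\overline{\nrd}$ maps it to $N_{K'/K_v}\theta_t(y)$.
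\end{proof}

\subsection{Poisson summation}
Let $H$ be a finite abelian group and $\widehat H=\Hom(H,\bG)$. Let $f_v$ be functions on $\Hom(\Omega_v,H)$, almost all equal to the indicator function of the unramified subgroup. Poitou--Tate duality gives (cf. \cite{FLN}, \cite{AO})
\begin{equation}\label{E:poisson}
\sum_{\chi:\Omega\to H}\prod_vf_v(\chi_v)=\frac{|H|}{|\widehat H^\Omega|}\sum_{x\in H^1(K,\widehat H)}\prod_v\frac1{|H|}\sum_{\chi_v}f_v(\chi_v)\,\be(\inv_v(\chi_v\cup x)).
\end{equation}

\section{Euler products}\label{S:euler}

In this section and the next, $G$ is abelian. We use the following Tauberian theorem \cite[Appendice A]{CT}. Suppose that $\sum a_nn^{-s}$ has $a_n\ge0$, converges for $\Re(s)>a>0$, and continues to a larger half-plane with polynomial growth and a single pole, of order $k$, at $a$. Then $\sum_{n\le X}a_n=X^aP(\log X)+O(X^{a-\delta})$, where $\deg P=k-1$ and the leading coefficient of $P$ is $1/(a\,\Gamma(k))$ times the leading Laurent coefficient.

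\begin{definition}\label{D:weight}
A \textit{weight} is an $\Omega$-invariant function $\cW:G(-1)\setminus\{1\}\to\bZ_{>0}$. Types of least weight $\alpha$ are called \textit{minimal}. If the tame homomorphism $h$ has types $t_v$, we put $D_\cW(h)=\prod q_v^{\cW(t_v)}$, the product being over the ramified finite places. The \textit{tail} of $h$ is the set of pairs $(v,t_v)$ with $v$ finite and $t_v$ neither trivial nor minimal.
\end{definition}

The discriminant corresponds to $\cW(t)=|G|(1-1/|t|)$. Let $T_v$ be the set of non-trivial types fixed by $\Omega_v$ and of order prime to $v$, and let $n_v$ be the number of them that are minimal. For a tail $\by$ (of some tame $h$), put
\[
p(\by)=\prod_{(v,t)\in\by}q_v^{-\cW(t)/\alpha}\,(1+n_v/q_v)^{-1}.
\]
The sum of the $p(\by)$ converges, since $\cW(t)/\alpha\ge1+1/\alpha$ in each factor.

Take $\varphi$ as in Proposition \ref{P:prod}. For $x\in H^1(K,\widehat G)$, set $w_v^x=w_v+\inv_v(\,\cdot\cup x)$ and $\xi_t^x=\xi_t+x\circ t$. These again satisfy (a)--(c) of that proposition. Let $\cX(\varphi)$ be the set of $x$ for which $w^x_v$ vanishes on unramified homomorphisms for all finite $v$, and vanishes identically for all infinite $v$. It is empty or a coset of the finite group $\cX(0)$. Apply \eqref{E:poisson}, first restricting the ramification to a finite set and then passing to the limit. For $\Re(s)$ large we obtain
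\begin{equation}\label{E:euler}
\sum_h\frac{\be(\varphi((O_h)))}{D_\cW(h)^s}=A_0\sum_{x\in\cX(\varphi)}\prod_{v\nmid\cM}\Big(1+\sum_{t\in T_v}\frac{\be(\xi_t^x(\rec\pi_v))}{q_v^{\cW(t)s}}\Big),
\end{equation}
where $h$ runs over tame homomorphisms unramified at $\cM$, and $A_0>0$ depends only on $K$ and $G$. Restrictions on the types at any places may be imposed by deleting the corresponding terms of the Euler factors.

Each Euler product in \eqref{E:euler} is a product of Hecke $L$-functions $L(\cW(t)s,\xi_t^x)$, one for each non-trivial orbit of types, times a product converging absolutely for $\Re(s)>1/2\alpha$. Here $\xi^x_t$ may be replaced by its inverse, according to the sign in $\rec$.

\begin{proposition}\label{P:tail}
The set $\cR_\cW$ is a group, and the classes of the tame $h$ with a given tail $\by$ lie in one coset $c_\by\cR_\cW$. There is $A_1>0$ such that, for all $\by$ prime to $\cM$ and all $c\in c_\by\cR_\cW$,
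\[
\lim_{s\downarrow1/\alpha}(s-1/\alpha)^{b_\cW}\sum_hD_\cW(h)^{-s}=A_1p(\by),
\]
where $h$ is tame, is unramified at $\cM$, and has tail $\by$ and class $c$. Those $h$ in which some orbit of minimal types does not occur contribute nothing to the limit.
\end{proposition}

\begin{proof}
Impose the tail $\by$ in \eqref{E:euler}. The term $x$ has a pole of order $b_\cW$ at $1/\alpha$ if $\xi_t^x=0$ for all minimal $t$, and one of smaller order otherwise. Let $\cX_0(\varphi)$ be the set of $x$ of the first kind. For such $x$ and every tame $h$ with tail $\by$ we have
\begin{equation}\label{E:tailclass}
\varphi((O_h))=\sum_{(v,t)\in\by}\xi_t^x(\rec\pi_v).
\end{equation}
So the coefficient of $(s-1/\alpha)^{-b_\cW}$ is $A_2|\cX_0(\varphi)|\,p(\by)\,\be(\varphi((O_h)))$, where $A_2>0$ is independent of $\by$ and $\varphi$.

Consider the empty tail. If $\varphi$ is non-trivial on $\cR_\cW$, then $\cX_0(\varphi)$ is empty by \eqref{E:tailclass}. If $\varphi$ is trivial on $\cR_\cW$, then its series is that of $\varphi=0$, and so $|\cX_0(\varphi)|=|\cX_0(0)|\ge1$. Now \eqref{E:tailclass} and Fourier inversion prove the assertions about cosets and limits, with the group generated by $\cR_\cW$ in place of $\cR_\cW$. The empty tail shows that these two sets are equal. Omitting an orbit of minimal types lowers the order of the pole, which gives the last assertion.
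\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ab}]
Multiplied by $(s-1/\alpha)^{b_\cW}$, the series for the tail $\by$ is $O(\prod_{(v,t)\in\by}q_v^{-\cW(t)/\alpha})$, uniformly for real $s$ near $1/\alpha$. We may therefore sum the limits in Proposition \ref{P:tail} over $\by$. By Fourier inversion, the series counting algebras of class $c$ is a finite linear combination of the Euler products above. The same holds for fields, by M\"obius inversion over the subgroups of $G$, to each of which the derivation of \eqref{E:euler} applies.

Proposition \ref{P:tail} for a constant weight shows that $\cR$ is a group, and that each $c\in\cR$ is the class of some $h$, unramified at $\cM$, in which every orbit of types occurs. Let $\by$ be the tail of this $h$ for the weight $\cW$. A homomorphism with tail $\by$ in which all minimal orbits occur is surjective. So both series for the class $c$ have a pole of order exactly $b_\cW$, and the Tauberian theorem gives (a). It also gives
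\begin{equation}\label{E:law}
Z_\cW(c;\cM)=\frac1{|\cR_\cW|}\cdot\frac{\sum_{\by:\,c\in c_\by\cR_\cW}p(\by)}{\sum_\by p(\by)},
\end{equation}
where $\by$ runs over the tails prime to $\cM$. This is constant if $\cR_\cW=\cR$. As $\cM$ becomes divisible by more and more primes, the sum of $p(\by)$ over non-empty tails tends to $0$, so the mass of $\cR_\cW$ tends to $1$. This proves (b).
\end{proof}

\section{Failure of equidistribution}\label{S:fail}

\begin{proof}[Proof of Theorem \ref{T:converse}]
If $\cW$ is constant, then all tails are empty and the result is contained in Proposition \ref{P:tail}. Suppose that it is not constant.

For a subgroup $H$ of $G$, the class of the discriminant of $K_h^H/K$ is the square of the Steinitz class of $O_h^H$. It is thus the image of $(O_h)$ under a homomorphism $\Cl(O_KG)\to\Cl(O_K)$. A prime with inertia group $C$ divides this discriminant to the power $\chi_H(1)-|C|^{-1}\sum_{g\in C}\chi_H(g)$, where $\chi_H$ is $[G:H]$ times the indicator function of $H$. The $\chi_H$ span the functions of $g$ that depend only on $\langle g\rangle$. By triangularity, the exponents therefore span all $\bQ$-valued functions of the non-trivial cyclic subgroup $C$. Hence there are an integer $k>0$, independent of $K$, and a homomorphism $\partial:\cR\to\Cl(O_K)$ such that
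\[
\partial((O_h))=\prod_{(v,t)\in\by}[v]^k\qquad\text{if $h$ has tail $\by$.}
\]
Under equidistribution, each value of $\partial$ occurs with proportion $1/|\partial(\cR)|$.

Choose disjoint sets $Q_1,Q_2,\dots$ of primes congruent to $1$ modulo $m$, each containing one prime $p_C$ for each non-trivial cyclic subgroup $C$. Let $h_i:\Omega_\bQ\to G$ be a product of characters of conductor $p_C\in Q_i$ and image $C$. Suppose that all primes of $Q_i$ split in the imaginary quadratic field $K$, and let $\by_i$ be the tail of $h_i|\Omega_K$. Almost all $h$ with this tail are surjective. Also $p(\by_i)$ is bounded below independently of $K$, and $\sum_\by p(\by)\le\zeta(1+1/\alpha)^{2|G|}$. So some value of $\partial$ occurs with proportion at least $\epsilon_i>0$, among algebras and among fields, where $\epsilon_i$ does not depend on $K$.

Let $v_0$ lie above $p\in Q_i$. It splits completely in $K(\mu_m)$, so infinitely many places $v$ in its ideal class do so too. By class field theory, the homomorphism $h\mapsto(t_v)_v$ from tame homomorphisms to $\bigoplus_v(T_v\cup\{1\})$ has finite cokernel, killed by $m$. Fix a non-minimal type $t$, and choose $m$ such places $v$ for which the pairs $(v,t)$ have the same image in this cokernel. They form the tail of a tame homomorphism, whence $[v_0]^{km}\in\partial(\cR)$. The order of $[v_0]$ is at least $\log(|d_K|/4)/\log p$. Thus $|\partial(\cR)|>1/\epsilon_i$ for all but finitely many $K$ in which $Q_i$ splits.

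The fields $K$ in which none of $Q_1,\dots,Q_j$ splits completely have density at most $(1-3^{-|G|})^j$. Letting $j\to\infty$ proves the second assertion. The discriminant weight is constant exactly when $G$ is elementary abelian.
\end{proof}

\begin{example}\label{E:191}
Let $K=\bQ(\sqrt{-191})$, which has class number $13$ and in which $3$ and $5$ split. Let $G$ be cyclic of order $4$, and count by discriminant. The algebra $K_h$ is a field exactly when its tail is non-empty. Let $\partial((O_h))$ be the class of the discriminant of its quadratic subalgebra. A place of norm $q\equiv1\pmod4$ has two non-minimal types, of total mass $a(q)=2/(\sqrt q(q+1))$. We have
\[
\sum_{v}a(q_v)\le2\Big(a(5)+a(9)+a(13)+\frac1{\sqrt{15}}\Big)<1.028.
\]
So the non-empty tails have total mass less than $1.8$.

Let $v$ lie above $5$. A character of $O_v^\times$ of order $4$, times the quadratic character at a place above $3$, is trivial on $-1$ and so extends to an idele class character of order $4$. Hence both tails supported at $v$ occur. As $v$ is not principal, $\partial$ takes $13$ values. The value $[v]$ is taken by a proportion at least $a(5)/1.8>1/13$ of the fields, and the trivial value by a proportion at least $1/2.8$ of the algebras.
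\end{example}

\section{Chebotarev's theorem on average}\label{S:cheb}

From now on $G$ is nilpotent and $X$ is large. Put $\varepsilon=1/(4|G|+4)$ and $X_1=\exp((\log X)^\varepsilon)$, and call a finite place \textit{large} if $q_v>X_1$. The exponent $A$ may be taken as large as we please, and $C$ denotes constants independent of $A$ and $X$. We shall use the standard estimate \cite[Chapter 0]{HT}
\begin{equation}\label{E:HT}
\sum_{\|\fa\|\le Y}f(\fa)\ll\frac Y{\log2Y}\prod_{q_v\le Y}\Big(1+\frac{f(v)}{q_v}\Big)
\end{equation}
for multiplicative $f\ge0$, supported on squarefree ideals and bounded on primes.

\begin{lemma}\label{L:cheb}
Fix $A,B\ge1$ and a finite set $S$ of places. Each squarefree ideal of norm at most $X$ can be declared \emph{good} or \emph{bad} in such a way that the following hold.

(a) For fixed $C\ge1$, $\sum_{\fa\text{ bad}}C^{\#\fa}/\|\fa\|\ll(\log X)^{C-A}$.

(b) Let $M/K$ be Galois of degree at most $B$, and unramified outside $S$ and a product of at most $B$ good ideals. For $X_1\le Y\le X$, the number of places with $q_v\le Y$ and Frobenius in a given conjugacy class $\mathcal C$ is
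\[
\frac{|\mathcal C|}{[M:K]}\Li(Y)+O(Y(\log X)^{-A}).
\]
\end{lemma}

\begin{proof}
Put $\delta=1/8B^2$, and write $d_M$ for the absolute discriminant. By Lemke Oliver and Smith \cite[Theorem 1.9]{LS}, all but $O(Q^{2\delta})$ of the non-trivial Galois extensions $M/K$ of degree at most $B$ with $d_M\le Q$ satisfy
\[
\Big|\sum_{q_v\le Y}\chi(\Frob_v)\Big|\le Ye^{-c_1\sqrt{\log Y}}\qquad\text{for }Y\ge(\log d_M)^{2+B/2\delta}
\]
for every faithful irreducible character $\chi$. Here $c_1>0$ depends only on $K$ and $B$.

For each exceptional $M$ with $d_M>(\log X)^{5B^2A}$, let $\fr$ be the product of its ramified primes outside $S$, so that $\|\fr\|\le d_M\ll\|\fr\|^B$. Call $\fd$ \textit{forbidden} if it divides such an $\fr$ and $\|\fd\|\ge\|\fr\|^{1/B}$. Dyadic summation gives $\sum_\fd\|\fd\|^{-1/2}\ll(\log X)^{-A}$. Declare an ideal bad if it has a forbidden divisor. Then (a) follows.

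A field $M$ as in (b) contains none of these exceptional fields. So each non-trivial irreducible character of $\Gal(M/K)$ either satisfies the displayed bound, with $d_M\le X^{O(1)}$, or comes from a field $M'$ with $d_{M'}\le(\log X)^{5B^2A}$. In the second case the effective Chebotarev theorem \cite{LO} gives the error $O(Y^{\beta_0}+Ye^{-c_2\sqrt{\log Y}})$, where $\beta_0$ is a possible exceptional zero. The theorems of Stark \cite{St} and Siegel give $1-\beta_0\gg_\eta d_{M'}^{-\eta}$ for every $\eta>0$. Since $Y\ge X_1$, this proves (b).
\end{proof}

\section{An upper bound}\label{S:upper}

Put $\Delta_0=\Gal(K(\mu_m)/K)$. The action of $\Pi$ on types factors through $\Delta_0\times G$. In this section we fix a primitive $m$-th root of unity $\zeta$, and identify a type $t$ with $t(\zeta)\in G$. If $\sigma\zeta=\zeta^q$, then $(\sigma,g)$ fixes $\gamma$ exactly when $g\gamma g^{-1}=\gamma^q$.

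\begin{proposition}\label{P:upper}
Let $\Gamma_0$ be a subgroup of $\Delta_0\times G$ projecting onto $G$, and let $\cT$ be a union of $b'$ non-trivial $\Gamma_0$-orbits of types. Consider the tame $h$ with $\cD(h)\le X$ for which $\Omega$ has image $\Gamma_0$ in $\Delta_0\times G$, and whose type at every large ramified place lies in $\cT$. Their number is $O(X(\log X)^{b'-1/2})$.
\end{proposition}

The proof occupies the rest of this section. We discard the local conditions at a bounded number of large places, and use these places to randomise the other Frobenius elements.

\subsection{Generators}
Let $n_0$ be the nilpotency class of $G$. We apply Lemma \ref{L:cheb} with $S$ the set of places dividing $m\infty$, and with $B$ large in terms of $G$. Let $\Gamma$ be the Galois group of the compositum of $K(\mu_m)$ and all the fields being counted. It is a finite nilpotent group. For each $v\notin S$ with $q_v\le X$, choose a place above $v$, a Frobenius element $\sigma_v\in\Gamma$ there, and an inertia element $\tau_v\in\Gamma$ with tame character $\zeta$. Then $h(\tau_v)$ is the type of $h$ at this place.

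The quotient of $\Gamma^{\mathrm{ab}}$ by the $\tau_v$ has bounded order. So $\Gamma$ is generated by the $\tau_v$ and a bounded number of other elements. This gives a surjection $F\to\Gamma$, where $F$ is free on symbols $x_v$ and boundedly many symbols $y_i$. Choose lifts $s_v\in F$ of the $\sigma_v$. The \textit{support} of a homomorphism $\psi$ on $F$ is the product of those $v$ with $\psi(x_v)\ne1$.

\begin{lemma}\label{L:random}
The choices can be made so that the following holds. Let $\psi:F\to H$ be a surjection with $|H|\le B$ whose support divides a product of at most $B$ good ideals. For each $a\in H$ and $X_1\le Y\le X$, the number of $v$ with $q_v\le Y$ and $\psi(s_v)=a$ is $\Li(Y)/|H|+O(Y(\log X)^{-A})$.
\end{lemma}

\begin{proof}
First choose the places and the $\sigma_v$ independently and uniformly at random. There are $X^{O(1)}$ quotients of $\Gamma$ to which Lemma \ref{L:cheb}(b) applies. In each, $\sigma_v$ is uniform in its Frobenius class for all but $O(\log X)$ places. By Hoeffding's inequality, the number of $v$ with $q_v\le Y$ and given image differs from its mean by more than $Y^{2/3}$ with probability $O(\exp(-X_1^{1/4}))$. So one choice makes the $\sigma_v$ equidistributed in all these quotients, for all $Y$.

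Let $R$ be the kernel of $F\to\Gamma$. Now choose the lifts $s_v$ independently and uniformly, modulo a subgroup of finite index contained in $R$ and in all normal subgroups of index at most $B$. For $\psi$ as in the statement, $H/\psi(R)$ is one of the quotients just considered, and $\psi(s_v)$ is uniform in the coset of $\psi(R)$ determined by $\sigma_v$. There are $X^{O(1)}$ such $\psi$, so the same argument applies.
\end{proof}

\subsection{Discarding local conditions}
Each $h$ is determined by the induced map $g:F\to G$. Call $g(x_v)$ the \textit{label} of $v$. For each $\gamma\ne1$, \textit{reserve} $n_0$ of the large places with label $\gamma$, or all of them if there are fewer. Call $\gamma$ \textit{frequent} if $n_0$ were reserved. The other large places in the support are \textit{ordinary}.

There are boundedly many possibilities for the numbers of reserved places with each label, and we fix one that occurs. Let $N$ be the normal closure of the frequent elements. Then $1\times N\subset\Gamma_0$, because $\Gamma_0\cap(1\times G)$ is normal in $G$ and contains the inertia groups at large places. Ordinary places have labels in $N\cap\cT$.

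Let $N=N_1\supset N_2\supset\cdots$ be the lower central series of $N$, and put $N_0=G$. For a place $v$ with label $\gamma$, let $f_v(\sigma)$ be $1$ if $\sigma\gamma\sigma^{-1}=\gamma^{q_v}$ and $0$ otherwise. Set
\[
f_v^{(k)}(\sigma)=\frac1{|N_k|}\sum_{n\in N_k}f_v(\sigma n),\qquad U_k=\sum_g\ \prod_{v\text{ ordinary}}f_v^{(k)}(g(s_v)).
\]
Here we sum over \textit{all} homomorphisms $g:F\to G$ with support of norm at most $X$, each equipped with a list of large reserved places having the prescribed labels. We require only that the ordinary places have labels in $N\cap\cT$, and that $F$ has image $\Gamma_0/N$ in $\Delta_0\times G/N$. The last condition does not involve places with labels in $N$. The number to be bounded is at most $U_{n_0+1}$.

\subsection{The main term}
Write $g_0$ for $g$ with its ordinary places deleted (that is, given the label $1$), and $\fa$ for the support of $g_0$. Bad $\fa$ contribute $O(X(\log X)^{C-A})$ to $U_1$. Suppose that $\fa$ is good. The sum of $f_v^{(1)}(g(s_v))$ over the possible labels of $v$ is the average number of fixed points on $N\cap\cT$ of the elements of a coset of $N$ in $\Gamma_0$. This coset is the image of $s_v$, and depends only on $g_0$. By Lemma \ref{L:random} and the orbit-counting formula, the mean over large $v$ is at most $b'$. So \eqref{E:HT} bounds the contribution of $g_0$ by
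\[
O\Big(\frac{X(\log X)^{b'}}{\|\fa\|\log(2X/\|\fa\|)}\Big).
\]
The ideal $\fa$ has boundedly many large prime factors. Applying \eqref{E:HT} with $f(v)=\varepsilon$ for large $v$ and $f(v)=|G|$ otherwise, we find that there are $O(Y(\log X)^{1/4}/\log2Y)$ choices of $g_0$ with $\|\fa\|\le Y$. Dyadic summation gives
\[
U_1\ll X(\log X)^{b'-3/4}\log\log X.
\]

\subsection{The error terms}
It remains to show that $U_{k+1}-U_k\ll X(\log X)^{-A'}$ for $1\le k\le n_0$ and any given $A'$, provided that $A$ is large enough.

We have $f_v^{(k+1)}-f_v^{(k)}=\sum_\lambda f_v^\lambda$, where $\lambda$ runs over the non-trivial complex characters of $N_k/N_{k+1}$, $|f_v^\lambda|\le1$, and $f_v^\lambda(\sigma n)=\lambda(n)f_v^\lambda(\sigma)$ for $n\in N_k$. Order the places. By telescoping, $U_{k+1}-U_k$ is the sum over $\lambda$ of
\begin{equation}\label{E:tele}
\sum_g\sum_{p_0}f^\lambda_{p_0}(g(s_{p_0}))\prod_{v<p_0}f_v^{(k)}(g(s_v))\prod_{v>p_0}f_v^{(k+1)}(g(s_v)),
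\end{equation}
where $p_0$ and $v$ are ordinary.

Fix $\lambda$. There are frequent elements $\gamma_1,\dots,\gamma_k$, with $G$-conjugates $\gamma_i'$, such that $\lambda([\gamma_1',\dots,\gamma_k'])\ne1$, since such commutators generate $N_k/N_{k+1}$. Choose $k$ different positions in the reserved list with labels $\gamma_1,\dots,\gamma_k$, and let $p_1,\dots,p_k$ be the places occupying them. Fix the label $\gamma_0$ of $p_0$, the rest of the list, and the map $g^\emptyset$ obtained from $g$ by deleting $p_0,\dots,p_k$. Let $\fa$ now be the support of $g^\emptyset$, and put $Y=X/\|\fa\|$. There are $O(C^{\#\fa})$ choices for each $\fa$, and the sum over $p_0,\dots,p_k$ is trivially $O(Y)$. By Lemma \ref{L:cheb}(a), it suffices to bound this sum by $O(C^{\#\fa}Y(\log X)^{-A''})$ for good $\fa$ and any given $A''$.

We may assume that $Y>X_1$ and, by the same lemma, that $p_1,\dots,p_k$ are good. Split the range of each norm into intervals of ratio $1+(\log X)^{-A''}$. The boxes that meet the boundary $\prod q_{p_i}=Y$ contain $O(Y(\log X)^{-A''})$ tuples in all. So it is enough to save an arbitrary power of $\log X$ on each remaining box. Let $P_i$ be its upper endpoints, and put $P=\prod P_i\le Y$.

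For $I\subset\{0,\dots,k\}$, let $g^I$ be obtained from $g^\emptyset$ by giving $p_i$ the label $\gamma_i$ for $i\in I$. List the subsets $J$ of $\{0,\dots,k\}$ in order of increasing size, with $\{1,\dots,k\}$ next to last. For each $s\in F$ there are unique $a_J(s)\in N_{|J|}$ such that
\begin{equation}\label{E:cube}
g^I(s)=\prod_{J\subset I}a_J(s)\qquad\text{for all }I.
\end{equation}
Indeed, let $H_J$ be the group of functions of $I$ equal to a fixed element of $N_{|J|}$ when $I\supset J$, and to $1$ otherwise. Then $[H_J,H_{J'}]\subset H_{J\cup J'}$, so the ordered product of the $H_J$ is a group. It contains the images of the generators of $F$. This proves existence. Solving \eqref{E:cube} recursively gives uniqueness, and shows that $a_J(s)$ depends only on $s$ and the $p_i$ with $i\in J$.

Modulo $N_{k+1}$ the last factor $a_{\{0,\dots,k\}}$ is trivial. Put
\[
\Psi(p_0,\dots,p_k)=\lambda(a_{\{1,\dots,k\}}(s_{p_0})),
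\]
with $\Psi=0$ if the $p_i$ are not distinct. The summand in \eqref{E:tele} is $\Psi$ times a bounded function of the following data:
\begin{itemize}
\item the $a_J(s_v)$, for $v\mid\fa$ and $J\ne\{0,\dots,k\}$;
\item the $a_J(s_{p_0})$, for $J\not\supset\{1,\dots,k\}$;
\item $q_{p_0}$ modulo $m$, and the position of $p_0$ relative to the primes dividing $\fa$.
\end{itemize}
Each item is independent of at least one variable $p_i$, and together they take $O(C^{\#\fa})$ values. So we need only bound sums $V=\sum\Psi\prod_{i=0}^ku_i$ over the box, where $|u_i|\le1$ and $u_i$ is independent of $p_i$. We absorb the condition $p_0\nmid\fa$ into $u_1$. Applying the Cauchy--Schwarz inequality $k+1$ times gives
\begin{equation}\label{E:CS}
|V|^{2^{k+1}}\ll P^{2^{k+1}-2}\sum_{p_1,p_1',\dots,p_k,p_k'}\Big|\sum_{p_0}\prod_{\mathbf p}\Psi(p_0,\mathbf p)^{\pm}\Big|^2.
\end{equation}
Here $\mathbf p$ runs over $\prod_{i\ge1}\{p_i,p_i'\}$, and $\pm$ means complex conjugation when $\mathbf p$ has an odd number of primed entries.

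The terms in which the $2k$ places are not distinct contribute $O(P^2/X_1)$ to the sum. For the other terms, and all but $2k$ values of $p_0$, the product equals $\Phi(s_{p_0})$, where
\[
\Phi(s)=\prod_{\mathbf p}\lambda(a_{\{1,\dots,k\}}(s;\mathbf p))^{\pm}.
\]
This function factors through the map $\psi:F\to G^{3^k}$ whose components are obtained from $g^\emptyset$ by giving the label $\gamma_i$ to at most one of $p_i$ and $p_i'$, for each $i\ge1$.

Since $g^\emptyset$ maps onto $G/N$, there are words $z_i$, not involving the $2k$ places, such that $g^\emptyset(z_i)$ conjugates $\gamma_i$ to $\gamma_i'$ modulo $N_2$. The commutator
\[
w=[z_1x_{p_1}z_1^{-1},\dots,z_kx_{p_k}z_k^{-1}]
\]
is killed by every component of $\psi$ except the one that labels all of $p_1,\dots,p_k$. That component maps $w$ to $[\gamma_1',\dots,\gamma_k']$ modulo $N_{k+1}$. By \eqref{E:cube}, $\Phi(sw)=\lambda([\gamma_1',\dots,\gamma_k'])\Phi(s)$. So $\Phi$ has mean zero on $\psi(F)$.

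The support of $\psi$ divides a product of $2k+1$ good ideals. Lemma \ref{L:random} now shows that the inner sum in \eqref{E:CS} is $O(P_0(\log X)^{-A})$. Hence $V\ll P(\log X)^{-A/2^k}$, and Proposition \ref{P:upper} is proved. \qed

\section{A counting problem}\label{S:count}

Fix $\varphi$, $w_v$ and $\xi_t$ as in Proposition \ref{P:prod}.

\begin{definition}
A \textit{profile} $\bt$ assigns a $\Pi$-orbit of types $\bt(v)$ to each finite place. This orbit is trivial for almost all $v$ and for all $v\mid\cM$. The \textit{support} of $\bt$ is the product of the places with non-trivial orbit, and $\|\bt\|$ is its norm. We call $\bt$ \textit{full} if every non-trivial orbit is assigned to some large place.
\end{definition}

\subsection{Residues}
Let $N$ be normal in $G$, and let $E$ be a closed subgroup of $\Pi$ containing $N=1\times N$. Let $\beta$ be a $2$-cochain on $E$, with values in $\bG$, such that $d\beta$ is inflated from $E/N$. For $t\in N(-1)$, consider the two homomorphisms
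\[
j,j_0:\Zone\rtimes E_t\to E,\qquad j(\zeta,a)=t(\zeta)a,\quad j_0(\zeta,a)=a.
\]
They agree modulo $N$, so $j^*\beta-j_0^*\beta$ is a cocycle, and it vanishes on $E_t$. We have $H^2(\Zone,\bG)=0$. The Hochschild--Serre spectral sequence therefore shows that the class of this cocycle is $\kappa\cup\rho_t$ for a unique character $\rho_t=\rho_t(\beta):E_t\to\bQ/\bZ$, where $\kappa(\zeta,a)=\zeta$.

We call $\rho_t$ the \textit{residue} of $\beta$ at $t$. It is additive in $\beta$ and compatible with restriction. It vanishes on coboundaries and on cochains inflated from $E/N$. If $\beta$ is a cocycle, then $\rho_{at}(aa'a^{-1})=\rho_t(a')$ for $a\in E$, because inner automorphisms act trivially on cohomology.

\begin{definition}
A $2$-cochain $\beta$ on $\Pi$ is \textit{admissible of level $N$} if $d\beta$ is inflated from $\Pi/N$ and $\rho_t(\beta)+\xi_t=0$ for all $t\in N(-1)$.
\end{definition}

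\subsection{Counting local lifts}
For $\bar h:\Omega\to G/N$, let $E(\bar h)$ be the group of pairs $(\omega,g)$ with $gN=\bar h(\omega)$, so that $E(\bar h)/N=\Omega$. Let $\beta$ be a cochain on $E(\bar h)$ as above. Since $H^3(\Omega,\bG)=0$, there is a cochain $\vartheta$ on $\Omega$ such that $\beta-\vartheta$ is a cocycle. For a lift $h_v:\Omega_v\to G$ of $\bar h_v$, put $\langle\beta,h_v\rangle=\inv_v\tilde h_v^*(\beta-\vartheta)$. Suppose that $h_v=t(\kappa_\pi)u$ with $t\in N(-1)$. Pulling back the definition of $\rho_t$ along $(\kappa_\pi,\tilde u)$ gives
\begin{equation}\label{E:res}
w_v(h_v)+\langle\beta,h_v\rangle=w_v(u)+\langle\beta,u\rangle+(\rho_t+\xi_t)(\tilde u(\rec\pi)).
\end{equation}
Define
\[
I(\bar h,\beta;\bt)=\prod_v\frac1{|N|}\sum_{h_v}\be(w_v(h_v)+\langle\beta,h_v\rangle),
\]
where $h_v$ runs over the tame lifts of $\bar h_v$, with type in $\bt(v)$ if $v$ is finite. Almost all factors are $1$. By the reciprocity law for $\Br(K)$, the product does not depend on $\vartheta$. It is unchanged if we add to $\beta$ a coboundary or a cochain inflated from $\Omega$. For $\beta$ admissible of level $N$, put
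\[
\Sigma(N,\beta)=\sum_{\bar h:\Omega\to G/N}\ \sum_{\bt\text{ full},\ \|\bt\|\le X}I(\bar h,\beta;\bt).
\]
Thus $\Sigma(1,0)$ is the sum of $\be(\varphi((O_h)))$ over the tame $h$ with full profile and $\cD(h)\le X$.

\begin{proposition}\label{P:step}
Let $N\subset N'$, where $Z=N'/N$ is a central subgroup of $G/N$ of prime order $\ell$. Let $\beta$ be admissible of level $N$. There is a finite, possibly empty, list of admissible cochains $\beta'$ of level $N'$, independent of $X$, such that for every $A$
\[
\Sigma(N,\beta)=\sum_{\beta'}\Sigma(N',\beta')+O(X(\log X)^{-A}).
\]
If $\varphi$, the $w_v$, the $\xi_t$ and $\beta$ are all zero, then the list contains $0$.
\end{proposition}

We need two lemmas. Choose a map $z:G/N\to Z$ with $z(1)=0$ and $z(gz')=z(g)+z'$ for $z'\in Z$, and view it as a $1$-cochain on $\Pi$. Then $dz$ is inflated from $G/N'$.

\begin{lemma}\label{L:normal}
After adding to $\beta$ a cochain inflated from $\Pi/N$, we may assume that $d\beta-z\cup\eta$ is inflated from $\Pi/N'$, for some $2$-cocycle $\eta$ on $\Pi/N'$ with values in $\widehat Z$.
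\end{lemma}

\begin{proof}
Regard $\alpha=d\beta$ as a cocycle on $\Pi/N$. Let $n\in N'$ map to a generator of $Z$. The class of $\alpha|Z$ in $H^3(Z,\bG)\simeq\mu_\ell$ is
\[
\sum_{i=0}^{\ell-1}\alpha(n,n^i,n)=\beta(n,n^\ell)-\beta(n^\ell,n).
\]
Choose $t\in N(-1)$ and $\zeta$ with image $\langle n^\ell\rangle$ and $t(\zeta)=n^\ell$. By admissibility $\rho_t(n)=-\xi_t(n)=0$. So $j^*\beta-j_0^*\beta$ is a coboundary on the abelian group $\Zone\times\langle n\rangle$, which acts trivially on $\bG$, and it is therefore symmetric there. Evaluating at $(\zeta,1)$ and $(1,n)$ shows that the displayed class is zero.

Since also $H^2(Z,\bG)=0$, the class of $\alpha$ lies in the second step of the Hochschild--Serre filtration. By \cite[Chapter II]{HS}, we may modify $\beta$ so that $\alpha(a_1,a_2,a_3)$ depends on $a_2$ and $a_3$ only modulo $Z$. The cocycle identity for $(a_1,z',a_2,a_3)$, with $z'\in Z$, now reads
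\[
\alpha(a_1z',a_2,a_3)=\alpha(a_1,a_2,a_3)+a_1\alpha(z',a_2,a_3).
\]
So $\eta(a_2,a_3):z'\mapsto\alpha(z',a_2,a_3)$ lies in $\widehat Z$, and $\alpha-z\cup\eta$ is inflated from $\Pi/N'$. Hence so is $z\cup d\eta$. Taking its first argument in $Z$ gives $d\eta=0$.
\end{proof}

Fix $h':\Omega\to G/N'$, put $E'=E(h')$, and let $\eta'$ be the pullback of $\eta$ to $\Omega$. If $x:\Omega\to\widehat Z$ is a cochain with $dx=\eta'$, put $\beta_x=\beta+z\cup x$ on $E'$. Then $d\beta_x=(d\beta-z\cup\eta)+dz\cup x$ is inflated from $\Omega$.

\begin{lemma}\label{L:dual}
For every profile $\bt$,
\[
\sum_{\bar h\text{ lifting }h'}I(\bar h,\beta;\bt)=\sum_{x:\ dx=\eta'}I(h',\beta_x;\bt).
\]
\end{lemma}

\begin{proof}
Suppose first that $\eta'$ is not a coboundary. Take $n\in N'$ with image $z'\ne0$ in $Z$. As $H^2(K,\mu_\ell)\subset\Br(K)$, there is a place $v$ with $\inv_v\eta'(z')\ne0$. Conjugation by $n$ permutes the lifts of $\bar h_v$, and preserves $w_v$ and the orbit of the type. By the standard homotopy formula for conjugation, it changes $\beta$ by a coboundary plus
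\[
\alpha(n,a_1',a_2')-\alpha(a_1,n,a_2')+\alpha(a_1,a_2,n)=\eta(a_1,a_2)(z'),
\]
where $a_i'=n^{-1}a_in$. So it adds $\inv_v\eta'(z')$ to $\langle\beta,h_v\rangle$. The factor at $v$ of each term on the left therefore vanishes, and the sum on the right is empty.

Now suppose that $\eta'=dx_0$. If $h'$ has no lift to $G/N$, then it has none locally at some place, since $H^2(K,Z)\to\prod_vH^2(K_v,Z)$ is injective; so both sides vanish. Otherwise fix a lift $\bar h_0$. The lifts are the $\bar h_0\chi$ with $\chi:\Omega\to Z$. On each $E(\bar h_0\chi)$ the cochain $z\cup x_0$ is inflated from $\Omega$. We may thus replace $\beta$ by $\beta_{x_0}$ on the left, and use the same $\vartheta$ for all $\chi$.

Apply \eqref{E:poisson} to the sum over $\chi$. A local lift $h_v$ of $h'$ corresponds to $\chi_v=z\circ h_v-z\circ\bar h_0$, and $(z\circ\bar h_0)\cup x_1$ is inflated from $\Omega$. So the term belonging to a cocycle $x_1$ is $I(h',\beta_{x_0+x_1};\bt)$. Finally, the factor $|Z|/|\widehat Z^\Omega|$ in \eqref{E:poisson} is the number of cocycles in each cohomology class.
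\end{proof}

\begin{proof}[Proof of Proposition \ref{P:step}]
The cochain $\beta$ is a cocycle on $N'$, and hence a coboundary on each cyclic subgroup of $N'$. Choose a finite Galois extension $K_1/K$ containing $\mu_m$, with group $\Delta$, so large that
\begin{itemize}
\item $\beta$ is inflated from $\Delta\times G$ and has values in $K_1^\times$;
\item on each cyclic subgroup of $N'$, $\beta$ is the coboundary of a cochain with values in $K_1^\times$;
\item all $\xi_t$ vanish on $\Omega_{K_1}$.
\end{itemize}
Let $S$ be a finite set containing the places that divide $m\cM\infty$ or ramify in $K_1$, those at which some value of $\beta$ is not a unit, and those at which some $w_v(u_g)$ is non-zero. We may assume that no large place lies in $S$.

The list consists of those $\beta+z\cup x$ that are admissible of level $N'$, where $x$ runs over the finitely many cochains $\Delta\times G/N'\to\widehat Z$ with $dx=\eta$.

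If $h'$ contributes to either side, then it has local lifts with a full profile. So $h'(\Omega_{K_1})$ meets every conjugacy class of $G/N'$, and is therefore all of $G/N'$. Thus $\Omega\to\Delta\times G/N'$ is onto; let $\Omega_L$ be its kernel. Moreover $E'$ maps onto $\Delta\times G$, so it has the same orbits on types as $\Pi$.

Let $dx=\eta'$. As $\eta'$ vanishes when either argument lies in $\Omega_L$, the restriction $x|\Omega_L$ is an $\Omega$-equivariant homomorphism. Its kernel $\Omega_M$ is normal in $\Omega$, of bounded index, and $x$ factors through $\Gal(M/K)$. For $t\in N'(-1)$, put $\rho'_t=\rho_t(\beta_x)+\xi_t$. This is zero if $t\in N(-1)$, since $z\cup x$ is inflated from $E'/N$. On $\Omega_L\times t(\Zone)$ the cochain $\beta$ is a coboundary, so
\begin{equation}\label{E:rho}
\rho_t'(\omega,1)=x(\omega)\circ z\circ t\qquad(\omega\in\Omega_L).
\end{equation}

Suppose that all $\rho_t'$ vanish. Then $x|\Omega_L=0$ by \eqref{E:rho}, so $x$ comes from a unique cochain on $\Delta\times G/N'$. For such a cochain, the calculation giving \eqref{E:rho} shows that $\rho_t+\xi_t$ on $\Pi_t$ kills $\Omega_{K_1}$. It therefore vanishes if and only if it vanishes on $E'_t$. So the $x$ with all $\rho'_t=0$ correspond exactly to the members of our list. By Lemma \ref{L:dual}, it remains to bound the contribution of the other pairs $(h',x)$.

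For such a pair there is an orbit $\fo\subset N'(-1)\setminus N(-1)$ with $\rho'_t\ne0$ for one, and hence for all, $t\in\fo$. We compute the factor of $I(h',\beta_x;\bt)$ at a place $v\notin S$ for which $\bt(v)$ is trivial or equal to $\fo$. It vanishes unless $h'$, and hence $L$, is unramified at $v$, so we assume this.

Write $x|\Omega_v=x_0+x_1$, where $x_0$ is an unramified cochain and $x_1$ is a cocycle; this is possible because $H^2(\widehat{\bZ},\widehat Z)=0$. If $u$ and $u'$ are unramified lifts of $h'_v$, then the difference of the two pullbacks of $\beta+z\cup x_0$ is an unramified cocycle with unit values. Hence
\begin{equation}\label{E:unram}
\langle\beta_x,u\rangle-\langle\beta_x,u'\rangle=\inv_v((z\circ u-z\circ u')\cup x_1).
\end{equation}

\textit{Suppose that $v$ ramifies in $M$}, so that $x_1$ is ramified. If $\bt(v)$ is trivial, the factor vanishes by \eqref{E:unram} and local duality. If $\bt(v)=\fo$, then \eqref{E:res} writes the factor as a sum over pairs $(t,u)$, and this is valid for every uniformiser $\pi$. By \eqref{E:rho} each $\rho_t'\circ\tilde u$ is ramified. Averaging over $\pi$ shows that the factor again vanishes.

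\textit{Suppose that $v$ is unramified in $M$.} By \eqref{E:unram}, $\langle\beta_x,u\rangle$ is a constant $c_v$. The factor is $\be(c_v)$ if $\bt(v)$ is trivial. If $\bt(v)=\fo$, it is $\be(c_v)\Phi(\rec\pi_v)$, where
\[
\Phi(\omega)=\frac1{|N'|}\sum_{t\in\fo}\ \sum_{g:\,(\omega,g)\in E'_t}\be(\rho_t'(\omega,g)).
\]
This is a bounded class function on $\Gal(M/K)$. Its mean is zero, since each $\rho_t'$ is a non-trivial character of $E'_t$.

Given a full profile $\bt$, let $p$ be the last place with $\bt(p)=\fo$, in an ordering of the places by norm. Let $\bt'$ be obtained by deleting $p$, and let $\fa$ be its support. We have shown that $I(h',\beta_x;\bt)=0$ unless $M$ is unramified outside $S$ and $\fa$, and that in this case
\[
I(h',\beta_x;\bt)=I(h',\beta_x;\bt')\,\Phi(\rec\pi_p).
\]
For fixed $(h',x,\bt')$, the place $p$ runs over the places prime to $\fa$ in an interval of the ordering, with $X_1<q_p\le X/\|\fa\|$. By Lemma \ref{L:cheb}(b), the sum of $\Phi(\rec\pi_p)$ is $O(X\|\fa\|^{-1}(\log X)^{-A})$ if $\fa$ is good. It is always $O(X/\|\fa\|)$.

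There are $O(C^{\#\fa})$ characters of order $\ell'$ unramified outside $S$ and $\fa$, for each prime $\ell'\mid m$, and likewise for classes in $H^1(K,\mu_\ell)$. Working up a central series, we see that each $\fa$ arises from $O(C^{\#\fa})$ triples $(h',x,\bt')$. Also $I(h',\beta_x;\bt')\ll C^{\#\fa}$. By Lemma \ref{L:cheb}(a), the total is $O(X(\log X)^{C-A})$. As $A$ is arbitrary, this completes the proof.
\end{proof}

\section{An equidistribution result}\label{S:equi}

Apply Proposition \ref{P:step} along a central series of $G$ with factors of prime order. We obtain
\begin{equation}\label{E:final}
\Sigma(1,0)=\sum_\beta\Sigma(G,\beta)+O(X(\log X)^{-A}),
\end{equation}
where $\beta$ runs over a finite list of admissible cochains of level $G$. Subtracting from $\beta$ its restriction to $\Omega\times1$, we may assume that it is a cocycle vanishing there, and take $\vartheta=0$. Put $w_v'(h_v)=w_v(h_v)+\langle\beta,h_v\rangle$.

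\begin{lemma}\label{L:end}
Either $\Sigma(G,\beta)=0$ for all $X$, or every $w_v'$ is identically zero. In the second case $\varphi$ vanishes on $\cR$.
\end{lemma}

\begin{proof}
By \eqref{E:res} and admissibility, $w_v'(t(\kappa_\pi)u)=w_v'(u)$. In particular $w'_v=0$ for infinite $v$. Let $v$ be finite, of residue characteristic $p$, and put $\nu(g)=w'_v(u_g)$.

Let $H$ be a cyclic or free profinite group mapping to $G$. Then $H^2(H,\bG)=0$. So the pullback of $\beta$ to $\Omega_v\times H$ is the cup product of $H\to H^{\mathrm{ab}}$ with a class $x\in H^1(K_v,\Hom(H,\bG))$. Taking $H$ free on two generators shows that $g\mapsto\langle\beta,u_g\rangle$ is additive. By Proposition \ref{P:prod}(b), $\nu$ is a homomorphism.

Let $g$ have order prime to $p$, and take $H=\langle g\rangle$. Choose $t$ with image $H$, and then $K'$ and $y$ as in Proposition \ref{P:prod}(d), with $g=t(\kappa_y(\Frob_{K'}))$. The homomorphism $u_g$ is the corestriction of $t(\kappa_y)$. Hence
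\[
\langle\beta,u_g\rangle=\inv_{K'}(t(\kappa_y)\cup x)=\rho_t(\rec_{K'}y)=-\xi_t(\rec_{K'}y)=-w_v(u_g).
\]
Thus $\nu$ factors through the projection of $G$ onto its Sylow $p$-subgroup $G_p$.

The $G_p$-component of a tame $h_v$ is unramified, and may be chosen freely and independently of the other components. If $\nu\ne0$, the factor at $v$ therefore vanishes for every profile. If $\nu=0$ for all $v$, then every $w'_v$ is zero. In that case the reciprocity law gives $\varphi((O_h))=\sum_vw_v'(h_v)=0$ for all tame $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nil}]
Suppose that $\varphi$ is non-trivial on $\cR$. Then \eqref{E:final} and Lemma \ref{L:end} give $\Sigma(1,0)\ll X(\log X)^{-A}$.

Now take $\varphi=0$, with all $w_v$ and $\xi_t$ zero. The list in \eqref{E:final} contains $0$, and by Lemma \ref{L:end} each of its terms is either $0$ or $\Sigma(G,0)$. For $v\nmid m\cM$, the local factor in $\Sigma(G,0)$ belonging to an orbit $\fo$ is the number of $G$-conjugacy classes in $\fo$ fixed by $\Frob_v$. This is the number of places of $K(t)$ of degree one over $v$, where $t\in\fo$.

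The Dirichlet series over all profiles is therefore a product of $b$ Dedekind zeta functions, times an Euler product that converges absolutely for $\Re(s)>1/2$ and is positive at $s=1$. By \eqref{E:HT}, the profiles that are not full contribute $O(X(\log X)^{b-2+\varepsilon})$. The Tauberian theorem shows that
\[
\Sigma(1,0)=C_1X(\log X)^{b-1}+O(X(\log X)^{b-3/2}),\qquad C_1>0.
\]
The same formula holds for every $\varphi$ that is trivial on $\cR$, since the sum $\Sigma(1,0)$ is then unchanged.

Let $\langle\cR\rangle$ be the group generated by $\cR$. By Fourier inversion, the $h$ with full profile satisfy the asserted formula for every $c\in\langle\cR\rangle$, with $C_0=C_1/|\langle\cR\rangle|$. In particular $\cR=\langle\cR\rangle$.

For large $X$, an $h$ with full profile maps $\Omega_{K(\mu_m)}$ onto $G$, and so is one of those counted in the theorem. Any other $h$ counted there has image $\Delta_0\times G$ and omits some orbit at all large places. By Proposition \ref{P:upper} with $b'=b-1$, there are $O(X(\log X)^{b-3/2})$ of these.
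\end{proof}

\section{Further questions}\label{S:further}

We first show that the cyclotomic condition in Theorem \ref{T:nil} is needed. The example is in the spirit of the counterexamples to Malle's conjecture in \cite{Kl} and \cite{KP2}.

\begin{example}\label{E:32}
Let $K=\bQ(\sqrt{-5})$, so that $K(i)/K$ is unramified. Let $G=H_0\rtimes\Delta_0$, where $H_0=\mu_4\times\mu_4$ and $\Delta_0=\Gal(K(i)/K)$. We count all tame surjections $h$ by $\cD$.

Here $b=13$, so those with $i\notin K_h$ number $O(X(\log X)^{12})$. For the others, $K(i)$ is the fixed field of a subgroup $H$ of index $2$, and all types lie in $H(-1)$. If $H\ne H_0$, then $H$ is non-abelian of order $16$, and so has at most $14$ non-trivial conjugacy classes. By Proposition \ref{P:upper}, these $h$ number $O(X(\log X)^{27/2})$.

Now take pairwise coprime, squarefree, non-trivial ideals $\fa_{jk}$ in the principal ray class modulo $16$, indexed by the $15$ non-zero pairs with $0\le j,k\le3$. Let $a_1,a_2\equiv1\pmod{16}$ generate $\prod\fa_{jk}^j$ and $\prod\fa_{jk}^k$. Then $K(i,a_1^{1/4},a_2^{1/4})$ is a $G$-extension, unramified at $2$, with $H=H_0$ and $\cD=\prod\|\fa_{jk}\|$. Different tuples give different $h$. The Dirichlet series counting the tuples has a pole of order $15$ at $s=1$, so we obtain $\gg X(\log X)^{14}$ extensions.

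Thus $K_h^{H_0}=K(i)$ for almost all $h$. The Steinitz class of $K_h^{H_0}$ depends only on $(O_h)$. Both ideal classes of $K$ are Steinitz classes of tame quadratic extensions: given an ideal $\fa$ prime to $2$, take $K(\sqrt a)$, where $a\equiv1\pmod4$ and $a\fa^{-2}$ is prime. As $G\to\Delta_0$ splits, both occur for elements of $\cR$. Hence some realisable classes occur with density zero.
\end{example}

Two problems are not settled here. First, for abelian $G$ and a single fixed $\cM$, we have not excluded that \eqref{E:law} is constant through an accidental identity between Euler products when $\cR_\cW\ne\cR$. Second, we have not answered Question \ref{Q} for non-abelian nilpotent groups whose exponent is not prime. Proposition \ref{P:step} needs large primes with inertia in every layer of a central series, and these need not be present when one counts by discriminant. Theorems \ref{T:nil} and \ref{T:converse} suggest that, for nilpotent $G$, fields counted by discriminant are equidistributed over every $K$ exactly when $G$ has prime exponent.

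\end{document}
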